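\documentclass[12pt]{article}

\usepackage{times}
\usepackage[a4paper,text={128mm,185mm},centering]{geometry}
\usepackage{changepage}
\usepackage{titlesec}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{allcolors=[rgb]{0.1,0.1,0.4}}

\titleformat{\section}[hang]{\bfseries\large}{\thesection.}{1ex}{}
\titleformat{\subsection}[hang]{\bfseries}{\thesubsection}{1ex}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\sd}{D^s}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
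\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Sesq}{Sesq}
\DeclareMathOperator{\Par}{Par}

\title{\bf A SHORT PROOF THAT COMPUTADS FOR $N$-SESQUICATEGORIES ARE PRESHEAVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{adjustwidth}{0.5cm}{0.5cm}
{\small
{\bf R\'esum\'e.} Ara\'ujo et, ind\'ependamment, Forest et Mimram ont montr\'e
que les polygraphes pour les $n$-sesquicat\'egories forment une cat\'egorie de
pr\'efaisceaux. Leurs preuves reposent sur l'unicit\'e de formes normales. Nous
en donnons une preuve courte, sans termes ni r\'e\'ecriture. Le point essentiel
est qu'en oubliant les objets d'une $n$-sesquicat\'egorie libre, on obtient une
$(n-1)$-sesquicat\'egorie libre, ce qui d\'ecoule du lemme de Yoneda.\\
{\bf Abstract.} Ara\'ujo and, independently, Forest and Mimram showed that
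computads for $n$-sesquicategories form a presheaf category. Both proofs rest on
the uniqueness of normal forms for formal composites. We give a short proof
which uses no terms and no rewriting. The key point is that forgetting the
objects of a free $n$-sesquicategory leaves a free $(n-1)$-sesquicategory, and
that this follows from the Yoneda lemma.
}
\end{adjustwidth}

\section{Introduction}

Dropping the interchange laws from the theory of strict $n$-categories gives the
theory of $n$-sesquicategories, also called $n$-precategories. They are the
algebras of the monad $T_n^{\sd}$ of \cite{sesquicat}. Their computads are
better behaved than those of strict $n$-categories: they form a presheaf
category (\cite{araujo}, \cite{forest_mimram}). The known proofs first decide
when two formal composites are equal, by a long analysis of the relations. The
purpose of this paper is to show that a universal property can replace this
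analysis.

\subsection{Results}

Write $\Comp^n_{n+1}$ for the category of $(n+1)$-computads for $T_n^{\sd}$. The
\textbf{shape} of a cell is its image in the terminal computad $\one$. We prove
the main theorem of \cite{araujo}, in the following form.

\begin{theorem}\label{main}
For each cell $c$ of $\one$, the functor sending a computad to its set of cells
of shape $c$ is represented by a computad $\hat c$. Let $\Cell_{n+1}$ be the
small category whose objects are the cells of $\one$ and whose arrows $b\to c$
are the maps $\hat b\to\hat c$. Then the nerve $N(C)=\Hom(\widehat{(-)},C)$ and
its left adjoint, the realization, form an adjoint equivalence
\[ |-|:\Psh(\Cell_{n+1})\rightleftarrows\Comp^n_{n+1}:N. \]
\end{theorem}

The proof goes as follows. An $n$-sesquicategory $X$ is a category $A$ together
with a lift of $\Hom_A$ to $(n-1)$-sesquicategories. To adjoin a set $S$ of
$k$-morphisms, for $k\geq 2$, it is therefore enough to work in one $\Hom$ at a
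time, adjoining the whiskerings of the elements of $S$ by arrows of $A$. Writing
$\Omega$ for the operation of forgetting the objects, we obtain
\[ \Omega(X[S])\cong(\Omega X)[X_1\times_{X_0}S\times_{X_0}X_1]. \]
This is Proposition~\ref{key}. It lowers $k$ by one, and for $k=1$ we are left
with the free category on a graph. So the $k$-morphisms of $X[S]$ are obtained
from $X$ and $S$ by pullbacks and coproducts, and these two operations preserve
coproducts of representable functors (Section~\ref{sec_familial}). That is what
we need to pass from $(k-1)$-computads to $k$-computads in an inductive proof of
the Theorem (Section~\ref{sec_presheaf}).

The only result about $T_n^{\sd}$ that we quote is the equational description of
its algebras, from which both earlier proofs also start. Normal forms and the
cocompleteness of the category of computads are consequences of the argument,
and we need no recognition theorem for presheaf categories.

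\subsection{Related work}

Ara\'ujo \cite{araujo} represents morphisms by labelled trees modulo fourteen
families of equations. He proves uniqueness of normal forms by introducing
several auxiliary operations on trees and checking them against the equations.
He then builds the computads $\hat c$ from normal forms and concludes with a
criterion from \cite{dfmrv}. Forest and Mimram obtain normal forms from a
terminating and locally confluent rewriting system (\cite{rewriting_gray}). In
\cite{forest_mimram} they go on to study the Conduch\'e property, supports and
polyplexes, and conclude with a criterion of Makkai. They trace the normal forms
back to \cite[Section 8]{makkai}.

The description of $n$-sesquicategories by a lift of the $\Hom$ functor is
classical for $n=2$ (see \cite{street}), as is the fact that the $\Hom$
categories of a free sesquicategory are free on the whiskered generators. For
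general $n$ the description is proved in \cite{sesquicat}, where the suggestion
is credited to Garner. It is recalled in \cite{araujo}, but not used there. Our
contribution is to use it to compute free extensions recursively in all
dimensions, and to base the proof of the Theorem on that recursion.

The formal part of our argument is standard. Familially representable functors
and their use in gluing presheaf categories come from Carboni and Johnstone
\cite{carboni_johnstone}, who applied them to computads; see also \cite{henry}
and \cite{dfmrv}. We reprove the little that we need. Finally, Batanin's
preprint \cite{batanin_slices} states a general criterion in terms of the slices
of a globular operad. The slices of $T_n^{\sd}$ in positive dimensions are the
operad for monoids, so the Theorem falls within its scope. The argument given
there follows weak pullbacks through Kelly's iterative construction of free
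algebras, and we make no use of it.

\subsection{Future work}

The semistrict $n$-categories proposed in \cite{araujo} have interchangers,
which take inputs from two different $\Hom$s. Proposition~\ref{key} does not
apply to them as it stands. It would be interesting to know whether there is a
similar recursion in which the interchangers appear as additional generators of
the $\Hom$s.

\section{Background}

The elements of an $n$-globular set $X$ will be called \textbf{morphisms}, and
the word \textbf{cell} is reserved for the generators in a computad. We write
$|x|=i$ for $x\in X_i$, and $s_jx,t_jx\in X_j$ for the iterated source and
target.

By \cite[Section 1.1]{sesquicat}, the category $\Sesq_n$ of
$T_n^{\sd}$-algebras has the following description, which the reader may take as
a definition. An \textbf{$n$-sesquicategory} is an $n$-globular set $X$ with
identities $u:X_{i-1}\to X_i$ and composites $x\circ y$. The composite is
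defined when $m=\min\{|x|,|y|\}\geq 1$ and $s_{m-1}x=t_{m-1}y$, and it has
dimension $\max\{|x|,|y|\}$. The axioms are:
\begin{enumerate}
\item[(S1)] $su(x)=tu(x)=x$, and if $|x|=|y|$ then $s(x\circ y)=sy$ and
$t(x\circ y)=tx$;
\item[(S2)] $(x\circ y)\circ z=x\circ(y\circ z)$ if the least of the three
dimensions occurs at least twice;
\item[(S3)] $u(x)\circ y=y$ if $|x|<|y|$, and $x\circ u(y)=x$ if $|y|<|x|$;
\item[(S4)] $a\circ-$ and $-\circ a$ preserve the structure above the dimension
of $a$. For $a\circ-$ this means that $a\circ u(x)=u(a\circ x)$ if $|a|\leq|x|$,
and that if $|a|<|x|,|y|$ then
\begin{gather*}
s(a\circ x)=a\circ sx,\qquad t(a\circ x)=a\circ tx,\\
a\circ(x\circ y)=(a\circ x)\circ(a\circ y).
\end{gather*}
\end{enumerate}
Maps are maps of globular sets preserving $u$ and $\circ$. In particular
$\Sesq_0=\Set$. Coproducts are disjoint unions, since a composable pair always
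lies in a single summand.

\begin{definition}
An $n$-sesquicategory has \textbf{dimension $\leq k$} if all its morphisms of
dimension greater than $k$ are identities. It is \textbf{discrete} if it has
dimension $\leq 0$.
\end{definition}

Each set $E$ is the set of objects of a discrete $n$-sesquicategory, with a copy
of $E$ in every dimension. By (S3), every function $E\to Y_0$ extends uniquely
to a map from it to $Y$. So the discrete $n$-sesquicategories are the free ones
on sets of objects.

\begin{notation}
For $n\geq1$ and $x,y\in X_0$, let $X(x,y)$ be the $(n-1)$-globular set whose
$i$-morphisms are the $z\in X_{i+1}$ with $s_0z=x$ and $t_0z=y$.
\end{notation}

The next lemma is the inductive characterization of \cite{sesquicat}. It amounts
to sorting the axioms, so we include the proof.

\begin{lemma}\label{hom}
Let $n\geq 1$. To give an $n$-sesquicategory $X$ is to give a category $A$ and a
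functor
\[ X(-,-):A^{\op}\times A\to\Sesq_{n-1} \]
with $X(-,-)_0=\Hom_A$. To give a map $X\to Y$ is to give a functor $f$ between
the underlying categories and maps $X(x,y)\to Y(fx,fy)$, natural in $(x,y)$,
which agree with $f$ on $0$-morphisms.
\end{lemma}

\begin{proof}
Identities on morphisms of dimension $\geq1$ and composites of two morphisms of
dimension $\geq 2$ are operations within a single $X(x,y)$. The instances of the
axioms involving only these operations say that each $X(x,y)$ is an
$(n-1)$-sesquicategory. The remaining instances of (S1)--(S3) say that
$X_1\rightrightarrows X_0$ is a category $A$, and that $a\circ-$ and $-\circ b$,
for arrows $a,b$ of $A$, are commuting left and right actions of $A$. The
remaining instances of (S4) say that $A$ acts by maps of
$(n-1)$-sesquicategories. Together these are the conditions for
$(b,a)\mapsto a\circ-\circ b$ to define a functor as in the statement. Likewise,
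a map preserves all the operations exactly when it preserves those of $A$, those
of each $X(x,y)$ and the two actions. The last condition is naturality.
\end{proof}

We now recall the definition of computads (\cite{batanin_computads},
\cite[Section 2]{araujo}). For $1\leq k\leq n+1$, let $\Par_k(X)$ be the set of
parallel pairs of $(k-1)$-morphisms of $X$. Thus $\Par_1(X)=X_0\times X_0$, and
for $k\geq2$
\begin{equation}\label{par}
\Par_k(X)=X_{k-1}\times_{X_{k-2}\times X_{k-2}}X_{k-1}.
\end{equation}
Given $k\leq n$ and a function $(s,t):S\to\Par_k(X)$, we write $X[S]$ for the
result of freely adjoining the elements of $S$ to $X$ as $k$-morphisms. This is
the pushout in $\Sesq_n$ which attaches one $k$-globe for each element of $S$.
Its universal property is that maps $X[S]\to Y$ correspond naturally to pairs
\begin{equation}\label{univ}
f:X\to Y,\quad h:S\to Y_k\qquad\text{with } sh=fs \text{ and } th=ft.
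\end{equation}

\begin{definition}
Let $\Comp^n_0=\Set$, and let $F_0$ send a set to the discrete
$n$-sesquicategory on it. For $1\leq k\leq n+1$, a \textbf{$k$-computad} $C$
consists of a $(k-1)$-computad $C_{\leq k-1}$, a set $C_k$ of
\textbf{$k$-cells} and a function
\[ (s,t):C_k\to\Par_k(F_{k-1}(C_{\leq k-1})). \]
A map of $k$-computads is a map of $(k-1)$-computads together with a function on
$k$-cells, compatible with $(s,t)$. This defines a category $\Comp^n_k$. For
$k\leq n$ we set $F_k(C)=F_{k-1}(C_{\leq k-1})[C_k]$.
\end{definition}

The terminal computad $\one$ has one $0$-cell, and
$\one_k=\Par_k(F_{k-1}(\one_{\leq k-1}))$, with $(s,t)$ the identity. Its cells
are the \textbf{cell shapes}. We write $C_c$ for the set of cells of $C$ of
shape $c$.

\section{Free extensions}

In this section we compute $X[S]$ by recursion on the dimension of the new
morphisms.

\begin{definition}
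For $1\leq k\leq n$, a \textbf{$k$-extension} $(X,S)$ is an $n$-sesquicategory
$X$ of dimension $\leq k-1$ together with a function $(s,t):S\to\Par_k(X)$. A
map of $k$-extensions is a pair of maps $X\to X'$ and $S\to S'$ compatible with
$(s,t)$.
\end{definition}

\begin{definition}
Let $\Omega X=\coprod_{x,y}X(x,y)\in\Sesq_{n-1}$, so that
$(\Omega X)_i=X_{i+1}$. Given a $k$-extension $(X,S)$ with $k\geq2$, let
\[ \Omega S=X_1\times_{X_0}S\times_{X_0}X_1 \]
be the set of triples $(a,g,b)$ with $sa=t_0g$ and $s_0g=tb$, and put
\[ s(a,g,b)=a\circ sg\circ b,\qquad t(a,g,b)=a\circ tg\circ b. \]
\end{definition}

Here $s_0g$ and $t_0g$ denote the common $0$-source and $0$-target of $sg$ and
$tg$. Since $a\circ-\circ b$ is a map of $(n-1)$-sesquicategories, it preserves
parallel pairs. So $(\Omega X,\Omega S)$ is a $(k-1)$-extension, which depends
functorially on $(X,S)$.

\begin{proposition}\label{key}
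Let $(X,S)$ be a $k$-extension. Then $X[S]$ has dimension $\leq k$, and
$X\to X[S]$ is bijective in dimensions $<k$. Moreover, naturally in $(X,S)$:
\begin{enumerate}
\item if $k=1$, then $X[S]_1$ is the set of paths in the graph
$S\rightrightarrows X_0$;
\item if $k\geq2$, then the map $(\Omega X)[\Omega S]\to\Omega(X[S])$ which is
induced by $X\to X[S]$ and $(a,g,b)\mapsto a\circ g\circ b$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $k$, for all $n\geq k$ at once. In each case we construct an
$n$-sesquicategory $Z$ by Lemma~\ref{hom} and check that it has the universal
property \eqref{univ}.

Let $k=1$, so that $X$ is discrete. Let $Z$ be the free category on the graph
$S\rightrightarrows X_0$, with discrete $\Hom$s. A map out of a discrete $\Hom$
is just a function on $0$-morphisms. So by Lemma~\ref{hom} a map $Z\to Y$ is
just a functor between the underlying categories, that is, a map of graphs from
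$S\rightrightarrows X_0$ to $Y_1\rightrightarrows Y_0$. These are the pairs
\eqref{univ}. Hence $Z=X[S]$, and all the claims follow.

Let $k\geq 2$, and let $A$ be the underlying category of $X$. The triples in
$\Omega S$ lying over $X(x,y)$ form the set
\[ S(x,y)=\coprod_{g\in S}A(t_0g,y)\times A(x,s_0g). \]
As a functor on $A^{\op}\times A$ this is a coproduct of representables, with
universal elements $(1,g,1)$. The maps $s,t:S(x,y)\to X(x,y)_{k-2}$ are natural,
so $(X(x,y),S(x,y))$ is a $(k-1)$-extension depending functorially on $(x,y)$.
We thus have a functor $A^{\op}\times A\to\Sesq_{n-1}$ given by
\[ Z(x,y)=X(x,y)[S(x,y)]. \]
By induction, $Z(x,y)$ has dimension $\leq k-1$ and the natural map
$X(x,y)\to Z(x,y)$ is bijective in dimensions $<k-1$. In particular we may
identify $Z(-,-)_0$ with $\Hom_A$. By Lemma~\ref{hom} we have defined an
$n$-sesquicategory $Z$ of dimension $\leq k$, and a map $X\to Z$ which is
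bijective in dimensions $<k$.

Now we describe the maps $Z\to Y$. By Lemma~\ref{hom} and the universal property
of each $Z(x,y)$, such a map consists of
\begin{enumerate}
\item[(i)] a functor $f$ on underlying categories, and natural maps
$X(x,y)\to Y(fx,fy)$ agreeing with $f$ on $0$-morphisms;
\item[(ii)] natural functions $h:S(x,y)\to Y(fx,fy)_{k-1}$ with $sh=fs$ and
$th=ft$.
\end{enumerate}
The data (i) is a map $f:X\to Y$. By the Yoneda lemma, a natural $h$ is freely
determined by its values at the elements $(1,g,1)$, and the two equations in
(ii) hold as soon as they hold at these elements. So (ii) is the choice of a
$k$-morphism $f(sg)\to f(tg)$ in $Y$ for each $g\in S$. This is the universal
property \eqref{univ}. Hence $Z=X[S]$, with $g$ corresponding to $(1,g,1)$ and
$a\circ g\circ b$ to $(a,g,b)$. Finally, pushouts commute with coproducts, so
\[ (\Omega X)[\Omega S]=\coprod_{x,y}X(x,y)[S(x,y)]=\Omega Z. \]
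This identification is the map in the statement, which is natural by its
definition.
\end{proof}

By induction on $k$, it follows that $F_k(C)$ has dimension $\leq k$ and that
$(F_{k-1}(C_{\leq k-1}),C_k)$ is a $k$-extension, for every $k$-computad $C$
with $1\leq k\leq n$.

\begin{remark}
Iterating the Proposition identifies $X[S]_k$ with the set of paths in the graph
$\Omega^{k-1}S\rightrightarrows X_{k-1}$. So each $k$-morphism of $X[S]$ is, in
exactly one way, either an identity or a composite of morphisms
\[ a_{k-1}\circ(\cdots(a_1\circ g\circ b_1)\cdots)\circ b_{k-1},
\qquad g\in S,\quad a_i,b_i\in X_i. \]
This is the normal form theorem of \cite{rewriting_gray}. We will not need it.
\end{remark}

\begin{remark}
For strict $n$-categories, where the Theorem is false (\cite{makkai_zawadowski}),
it is Lemma~\ref{hom} that fails. The interchange law imposes relations in
$X(x,z)$ coming from pairs of $2$-morphisms in $X(x,y)$ and $X(y,z)$, so the
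$\Hom$s cannot be extended one at a time.
\end{remark}

\section{Familial functors}\label{sec_familial}

Throughout this section $\KK$ is a locally small category with finite colimits.

\begin{definition}
A functor $\Phi:\KK\to\Set$ is \textbf{familial} if it is isomorphic to a small
coproduct $\coprod_{i\in I}\KK(K_i,-)$ of representable functors.
\end{definition}

\begin{remark}\label{shapes}
If $\KK$ has a terminal object $\one$, then evaluating there gives
$I\cong\Phi(\one)$. The summand indexed by $d\in\Phi(\one)$ consists of the
elements of \textbf{shape} $d$, meaning those whose image in $\Phi(\one)$ is
$d$.
\end{remark}

\begin{lemma}\label{closure}
Small coproducts and finite limits of familial functors are familial.
\end{lemma}

\begin{proof}
For coproducts this holds by definition. The terminal functor is represented by
the initial object, so it remains to treat pullbacks. By the Yoneda lemma, a map
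of familial functors sends each summand $\KK(K,-)$ into a single summand
$\KK(L,-)$, by precomposition with a map $L\to K$. A pullback of familial
functors is therefore a coproduct of functors of the form
\[ \KK(K,-)\times_{\KK(L,-)}\KK(K',-)\cong\KK(K\amalg_LK',-).\qedhere \]
\end{proof}

\begin{proposition}\label{familial}
Let $(X,S)$ be a functor from $\KK$ to $k$-extensions. If the functors
$X_0,\dots,X_{k-1}$ and $S$ are familial, then so are $X[S]_0,\dots,X[S]_k$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{key} and Lemma~\ref{closure}. For $j<k$ we have
$X[S]_j\cong X_j$. For $X[S]_k$ we argue by induction on $k$, for all $n\geq k$.
If $k=1$, then
\[ X[S]_1\cong X_0\amalg S\amalg(S\times_{X_0}S)\amalg
(S\times_{X_0}S\times_{X_0}S)\amalg\cdots \]
is familial. If $k\geq 2$, then $X[S]_k\cong(\Omega X)[\Omega S]_{k-1}$. The
functors $(\Omega X)_i=X_{i+1}$, for $i\leq k-2$, and
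$\Omega S=X_1\times_{X_0}S\times_{X_0}X_1$ are familial, so the induction
hypothesis applies.
\end{proof}

\section{Computads are presheaves}\label{sec_presheaf}

We fix $n$ and write $\Comp_k$ for $\Comp^n_k$. We regard a $(k-1)$-computad as
a $k$-computad with no $k$-cells. This inclusion is fully faithful and left
adjoint to $C\mapsto C_{\leq k-1}$. So a representable functor on $\Comp_{k-1}$,
composed with truncation, is represented by the same object in $\Comp_k$. In
particular familial functors remain familial.

\begin{proposition}\label{induction}
The following hold for $0\leq k\leq n+1$.
\begin{enumerate}
\item For each cell shape $c$ of dimension $\leq k$, the functor $C\mapsto C_c$
on $\Comp_k$ is represented by a computad $\hat c$.
\item Let $\Cell_k$ be the category of these shapes, with
$\Cell_k(b,c)=\Hom(\hat b,\hat c)$. Then the nerve $N:\Comp_k\to\Psh(\Cell_k)$
is an equivalence.
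\item If $k\leq n$, then $C\mapsto F_k(C)_j$ is familial on $\Comp_k$ for all
$j\leq k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k=0$ we have $\Comp_0=\Set$, there is a single shape, represented by a
point, and $F_0(C)_0=C$. So all three claims hold. Let $k\geq1$ and assume them
for $k-1$. Below, $c$ and $c'$ range over shapes of dimension $k$, and $b$ over
shapes of smaller dimension.

Being a presheaf category, $\Comp_{k-1}$ is cocomplete. So the functor
$\Par_kF_{k-1}$ on $\Comp_{k-1}$ is familial, by claim 3, the definition
\eqref{par} of $\Par_k$ and Lemma~\ref{closure}. Its value at the terminal
object is $\one_k$. By Remark~\ref{shapes}, there are $(k-1)$-computads
$\partial c$ with
\[ \Par_k(F_{k-1}(C'))\cong\coprod_{c\in\one_k}\Hom(\partial c,C'), \]
naturally in $C'$, where the summand $c$ consists of the pairs of shape $c$.
Thus a $k$-computad $C$ is the same thing as a $(k-1)$-computad $C'$ together
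with sets $C_c$ and functions
\begin{equation}\label{computad}
\partial:C_c\to\Hom(\partial c,C'),\qquad c\in\one_k.
\end{equation}
Maps of $k$-computads are the maps of these data which commute with $\partial$.

\emph{Claim 1.} For the shapes $b$ we keep the computads $\hat b$ given by
induction. Let $\hat c$ be $\partial c$ together with a single $k$-cell, of
shape $c$, attached along the identity of $\partial c$. A map $\hat c\to C$ is a
map $f:\partial c\to C'$ together with a cell $x\in C_c$ such that
$\partial x=f$. Hence $\Hom(\hat c,C)\cong C_c$.

\emph{Claim 2.} The computads $\hat b$ have no $k$-cells, and $\hat{c}'$ has
exactly one, of shape $c'$. By claim 1, the only arrow out of $c$ in $\Cell_k$
is therefore the identity. Also $\Cell_{k-1}$ is a full subcategory of
$\Cell_k$, and
\[ \Cell_k(b,c)=\Hom(\hat b,\partial c)=(N\partial c)(b), \]
naturally in $b$. So a presheaf $E$ on $\Cell_k$ is a presheaf $E'$ on
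$\Cell_{k-1}$ together with sets $E(c)$ and functions
$E(c)\times(N\partial c)(b)\to E'(b)$, natural in $b$. Equivalently, these are
functions
\begin{equation}\label{presheaf}
E(c)\to\Hom(N\partial c,E'),\qquad c\in\one_k.
\end{equation}
Again, maps of presheaves are the maps of these data which commute with the
given functions. For $E=NC$ we have $E'=NC'$ and $E(c)=C_c$, and
\eqref{presheaf} sends $x$ to $N(\partial x)$. In other words, the nerve turns
\eqref{computad} into \eqref{presheaf} by keeping the sets $C_c$ and applying
the nerve of $\Comp_{k-1}$ to everything else. That functor is fully faithful
and essentially surjective, hence so is the nerve of $\Comp_k$.

\emph{Claim 3.} By claim 2, $\Comp_k$ is cocomplete. The functor
$C\mapsto C_k=\coprod_cC_c$ is familial by claim 1, and the functors
$C\mapsto F_{k-1}(C_{\leq k-1})_j$, for $j<k$, are familial by induction. Now
apply Proposition~\ref{familial} to the functor
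$C\mapsto(F_{k-1}(C_{\leq k-1}),C_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $k=n+1$ in Proposition~\ref{induction}. The computads $\hat c$ exist and
$N$ is an equivalence. In particular $\Comp_{n+1}$ is cocomplete, so the
realization $|-|$ exists, as the left Kan extension of $\widehat{(-)}$ along the
Yoneda embedding, and it is left adjoint to $N$. An adjunction whose right
adjoint is an equivalence is an adjoint equivalence.
\end{proof}

In \cite{araujo}, the computad $\hat c$ is characterized by an initial object in
the category of computads with a chosen cell of shape $c$. This is the same as
representing $C\mapsto C_c$, so our category $\Cell_{n+1}$ agrees with the one
defined there. We also recover the representing computads for arbitrary
unlabelled diagrams.

\begin{corollary}
For each morphism $d$ of $F_n(\one_{\leq n})$ there is a computad $\hat d$ such
that maps $\hat d\to C$ correspond naturally to morphisms of shape $d$ in
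$F_n(C_{\leq n})$.
\end{corollary}

\begin{proof}
Combine claim 3 of Proposition~\ref{induction}, for $k=n$, with
Remark~\ref{shapes}.
\end{proof}

\end{document}
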